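\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\EL{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title[A short proof of the loss of continuity]{A short proof of the loss of continuity for supercritical drift-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Silvestre, Vicol, and Zlato\v{s} that a supercritical divergence-free drift can destroy every modulus of continuity in finite time. The only tool is the ordinary maximum principle, and one barrier serves for fractional, classical, and slightly supercritical diffusion. We also shorten the proof of their continuity theorem for time-independent drifts in the plane, with the modulus $|\log r|^{-1}$ in place of $|\log r|^{-1/2}$.
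\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Incompressibility does not protect a diffusing scalar from discontinuities once the drift is supercritical. This was discovered by Silvestre, Vicol, and Zlato\v{s} \cite{SVZ}. The purpose of this paper is to prove their theorem, in its full range of exponents, by a simpler argument.

The equation in question is
\begin{equation}\label{evo}
\partial_t\theta+u\cdot\nabla\theta+\EL\theta=0,\qquad \theta(0,\cdot)=\theta_0,
\end{equation}
on $\RR^2$, where $\nabla\cdot u=0$ and, unless stated otherwise, $\EL=(-\Delta)^s$ with $s\in(0,1]$. A drift of size $r^\alpha$ crosses a distance $r$ in time $r^{1-\alpha}$, while diffusion needs time $r^{2s}$. So the drift dominates at small scales when $\alpha<1-2s$. The critical spaces are accordingly $C^{1-2s}$ for $s<1/2$ and $L^{2/(2s-1)}$ for $s\ge1/2$, where $2/0=\infty$.

At critical scaling, H\"older estimates are due to Caffarelli and Vasseur \cite{CV} for $s=1/2$, to Constantin and Wu \cite{CW} for $s<1/2$, and to the authors of \cite{FV,SSSZ} for $s=1$. See \cite{Sil} for drifts that need not be divergence-free. On the supercritical side, the construction of \cite{SVZ} was adapted by Kim and Zhang \cite{KZ} to degenerate diffusion, and by Wu \cite{Wu} to the Laplacian in three or more dimensions. We refer to \cite{AD} for further examples.

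A \emph{modulus of continuity} is a continuous non-decreasing function $\rho\colon[0,\infty)\to[0,\infty)$ vanishing at $0$. A solution \emph{breaks} $\rho$ at time $t$ if $|\theta(t,x)-\theta(t,y)|>\rho(|x-y|)$ for some $x,y$. The main result contains Theorems 1.1 and 1.2 of \cite{SVZ}.

\begin{theorem}[\bf Fractional diffusion]\label{t:main}
Let either
\begin{itemize}
\item[(i)] $s\in(0,1/2)$ and $X=C^\beta(\RR^2)$ with $0<\beta<1-2s$, or
\item[(ii)] $s\in[1/2,1)$ and $X=L^p(\RR^2)$ with $1\le p<2/(2s-1)$.
\end{itemize}
For every $T>0$ there is $\theta_0\in C_c^\infty(\RR^2)$, with $\|\theta_0\|_{C^2}\le1$, that has the following property. Given any modulus of continuity $\rho$, one can find a time-independent divergence-free $u\in C_c^\infty(\RR^2;\RR^2)$ with $\|u\|_X\le1$ for which the solution of \eqref{evo} breaks $\rho$ before time $T$.
\end{theorem}

We keep the geometry of \cite{SVZ}: two bumps are carried to the origin from opposite sides, and they shrink as they travel. In \cite{SVZ} diffusion is accounted for by \emph{multiplying} a bump $\phi$ by a decaying factor. This requires a pointwise inequality $\EL\phi\le C\phi$, which is delicate at the edge of the support and is proved separately for each type of operator. It is set in a half-plane, so a comparison principle for odd functions is needed too.

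We instead \emph{subtract a function of time} from the bump. All we then need to know about $\EL\phi$ is that it is bounded. The amount subtracted must stay below the height of the bump, and supercriticality guarantees this if we start at a small scale. We also change the drift and the bump so that the transport inequality, which in \cite{SVZ} comes from a second-order expansion, reduces to reading off two signs.

Additive errors are of course standard in comparison arguments. Ours is the analytic counterpart of bounding an exit probability by applying the generator to a rescaled bump, as in \cite{Sch}. That noise is negligible at small scales is also the mechanism of the non-uniqueness examples for stochastic equations in \cite{TTW,GG}, whose drifts are not divergence-free.

The same barrier gives Theorem 1.3 of \cite{SVZ}.

\begin{theorem}[\bf Classical diffusion, time-dependent drifts]\label{t:time}
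Let $s=1$ and $1\le p<2$. The conclusion of Theorem~\ref{t:main} holds with smooth, compactly supported, divergence-free drifts $u(t,x)$ satisfying $\|\sup_t|u|\|_{L^p}\le1$.
\end{theorem}

Time dependence is necessary here, by Theorem 1.4 of \cite{SVZ}. We prove that theorem in a stronger form, since the modulus given there is of order $(1+t^{-1})|\log r|^{-1/2}$. Write $\|u\|_{L^1_{\rm loc}}=\sup_x\|u\|_{L^1(B_1(x))}$.

\begin{theorem}[\bf Classical diffusion, time-independent drifts]\label{t:cont}
Let $s=1$, let $u$ be time-independent and divergence-free, and assume that $N=(1+\|u\|_{L^1_{\rm loc}})\|\theta_0\|_{W^{4,1}}$ is finite. Then \eqref{evo} has a bounded distributional solution, continuous on $(0,\infty)\times\RR^2$, such that
\begin{equation}\label{e:mod}
|\theta(t,x)-\theta(t,y)|\le CN\left(\frac1{|\log r|}+\frac rt\right)\qquad\text{for } r=|x-y|\in(0,1),
\end{equation}
where $C$ is universal.
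\end{theorem}

Finally, we obtain Theorem 1.5 of \cite{SVZ} without its smoothness and monotonicity assumptions on the kernel.

\begin{theorem}[\bf Slightly supercritical diffusion]\label{t:kernel}
Let $m\ge0$ be measurable with $\int_0^\infty \frac{m(\ell)}{1+\ell}\dd\ell<\infty$, and let
\begin{equation}\label{e:L}
\EL\theta(x)=\int_{\RR^2}\big(\theta(x)-\theta(x+y)\big)\frac{m(|y|)}{|y|^2}\dd y.
\end{equation}
Then the conclusion of Theorem~\ref{t:main} holds with $X=L^\infty(\RR^2)$.
\end{theorem}

Section~\ref{sec:barrier} introduces the barrier, and Section~\ref{sec:main} completes the proof of Theorem~\ref{t:main}. Theorems~\ref{t:time}, \ref{t:cont}, and \ref{t:kernel} are proved in Sections~\ref{sec:time}, \ref{sec:cont}, and \ref{sec:kernel}, respectively. No result of \cite{SVZ} is assumed.

\section{A barrier with an additive error}\label{sec:barrier}

The idea is as follows. A bump of width $r$, moving at speed $r^\alpha$, spends time about $r^{1-\alpha}$ at distance about $r$ from the origin. In that time diffusion lowers it by $O(r^{1-\alpha-2s})$. If $\alpha<1-2s$, the sum of these losses over the dyadic scales below $R$ tends to zero with $R$.

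In this section $\EL$ is either $(-\Delta)^s$ or the operator \eqref{e:L}. It annihilates constants, commutes with $x\mapsto-x$, and satisfies $\EL w(x)\le0$ whenever $w$ has a global minimum at $x$. We write
\[
D=\partial_t+u\cdot\nabla .
\]
The drift and the initial datum will be smooth and compactly supported in $x$. By the usual energy estimates, the solution of \eqref{evo} is then smooth in time with values in every $H^k$. In particular it tends to $0$ as $|x|\to\infty$, uniformly on bounded time intervals. We recall the maximum principle.

\begin{lemma}[\bf Maximum principle]\label{l:max}
Let $w$ be $C^1$ in $t$ and $C^2$ in $x$ on $[0,\tau]\times\RR^2$, and bounded together with these derivatives. If $(D+\EL)w\ge0$, $w(0,\cdot)\ge0$, and $\liminf_{|x|\to\infty}\inf_t w\ge0$, then $w\ge0$.
\end{lemma}

\begin{proof}
Otherwise, for small $\delta>0$, the function $w+\delta t$ attains a negative minimum at a point with $t>0$. At that point $(D+\EL)(w+\delta t)\le0$, although this quantity is at least $\delta$.
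\end{proof}

Fix an even function $\eta\in C^\infty(\RR)$, supported in $[-1/2,1/2]$ and non-increasing on $[0,\infty)$, with $\eta(0)=1$. Our bump is
\[
\phi(x)=\eta(x_1/x_2)\,\eta(x_2-1),\qquad \phi_r(x)=\phi(x/r).
\]
It is smooth and supported in the trapezoid $\{|x_1|\le x_2/2,\ 1/2\le x_2\le3/2\}$. It satisfies $0\le\phi(x)\le1-\phi(-x)$ and $\phi(e_2)=1$, where $e_2=(0,1)$.

Given $\alpha<1$ and $0<\eps<R$, let $z$ solve
\[
\dot z=-z^\alpha,\qquad z(0)=R .
\]
It decreases to $0$ in time $T_R=R^{1-\alpha}/(1-\alpha)$. Define $\tau<T_R$ by $z(\tau)=\eps$, and set
\[
\Phi(t,x)=\phi_{z(t)}(x).
\]

\begin{proposition}[\bf Two bumps reach the origin]\label{p:barrier}
Assume that $u(t,-x)=-u(t,x)$, and that $D\Phi\le0$ for $t\in[0,\tau]$. Then the solution of \eqref{evo} with $\theta_0=\phi_R$ satisfies
\[
\theta(\tau,\eps e_2)-\theta(\tau,-\eps e_2)\ge1-2\int_\eps^R\|\EL\phi_r\|_{L^\infty}\,r^{-\alpha}\dd r .
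\]
\end{proposition}

\begin{proof}
Let $E(t)=\int_0^t\|\EL\phi_{z(t')}\|_{L^\infty}\dd t'$. Then $(D+\EL)(\Phi-E)\le0$. Since $u$ is odd, the same holds for $\Phi(t,-x)-E(t)$. Both $\theta$ and $1-\theta$ solve the equation, so Lemma~\ref{l:max} gives
\begin{equation}\label{e:sandwich}
\theta(t,x)\ge\Phi(t,x)-E(t),\qquad 1-\theta(t,x)\ge\Phi(t,-x)-E(t).
\end{equation}
Evaluate the first inequality at $(\tau,\eps e_2)$ and the second at $(\tau,-\eps e_2)$, and add. The substitution $r=z(t')$ identifies $E(\tau)$ with the integral in the statement.
\end{proof}

\section{Fractional diffusion with a time-independent drift}\label{sec:main}

Fix an even function $\kappa\in C^\infty(\RR)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $\alpha\in(-1,1)$ and $0<\eps\le R\le1$, let
\begin{equation}\label{e:drift}
u=(\partial_2\psi,-\partial_1\psi),\qquad
\psi(x)=x_1x_2|x_2|^{\alpha-1}\,\kappa\Big(\frac{x_1}{x_2}\Big)\Big[\kappa\Big(\frac{x_2}{2R}\Big)-\kappa\Big(\frac{4x_2}{\eps}\Big)\Big].
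\end{equation}
The bracket vanishes unless $\eps/4\le|x_2|\le4R$, and it equals $1$ for $\eps/2\le|x_2|\le2R$. Hence $u$ is smooth, odd, divergence-free, and supported in $B_{9R}(0)$. Where $|x_1|\le x_2$ and $\eps/2\le x_2\le2R$, we have $\psi=x_1x_2^\alpha$ and
\begin{equation}\label{e:cone}
u=\big(\alpha x_1x_2^{\alpha-1},\,-x_2^\alpha\big).
\end{equation}

\begin{lemma}[\bf Size of the drift]\label{l:size}
With constants independent of $\eps$ and $R$, we have $|u(x)|\le C|x|^\alpha$ and
\[
\|u\|_{L^p}\le CR^{\alpha+2/p}\quad\text{if }\alpha>-2/p,\qquad
\|u\|_{C^\beta}\le CR^{\alpha-\beta}\quad\text{if }0<\beta<\alpha .
\]
\end{lemma}

\begin{proof}
On the support of $\psi$, the quantities $|x_2|$ and $|x|$ are comparable, and the $k$-th derivatives of each cutoff in \eqref{e:drift} are $O(|x|^{-k})$, uniformly in $\eps$ and $R$. So $|u|\le C|x|^\alpha$ and $|\nabla u|\le C|x|^{\alpha-1}$. Integrating the first bound gives the $L^p$ estimate.

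Now let $\alpha>0$ and $|y|\le|x|$. Use the first bound if $|x-y|\ge|x|/2$, and the second one along the segment $[x,y]$ otherwise. Either way $|u(x)-u(y)|\le C|x-y|^\alpha$. Interpolating with $|u|\le CR^\alpha$ gives the $C^\beta$ estimate.
\end{proof}

\begin{lemma}[\bf Transport of the bump]\label{l:transport}
The drift \eqref{e:drift} satisfies $D\Phi\le0$ for $t\in[0,\tau]$.
\end{lemma}

\begin{proof}
We have $\Phi=\eta(a)\eta(b)$, where $a=x_1/x_2$ and $b=x_2/z-1$. Formula \eqref{e:cone} holds on the support of $\Phi$, and it gives
\begin{equation}\label{e:signs}
Da=(1+\alpha)\,x_2^{\alpha-1}a,\qquad Db=\frac{x_2}{z}\big(z^{\alpha-1}-x_2^{\alpha-1}\big).
\end{equation}
Since $-1<\alpha<1$, the sign of $Da$ is that of $a$, and the sign of $Db$ is that of $b$. As $\xi\eta'(\xi)\le0$ for all $\xi$, both terms of $D\Phi=\eta'(a)\eta(b)Da+\eta(a)\eta'(b)Db$ are non-positive.
\end{proof}

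\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose $\alpha<1-2s$ with $\alpha>\beta$ in case (i), and with $\alpha>\max\{-1,-2/p\}$ in case (ii). The hypotheses say that this is possible. Let $K=\|(-\Delta)^s\phi\|_{L^\infty}$, which is finite because $\phi\in C_c^\infty$. By scaling,
\begin{equation}\label{e:loss}
\int_0^R\|(-\Delta)^s\phi_r\|_{L^\infty}\,r^{-\alpha}\dd r=\frac{K R^{1-\alpha-2s}}{1-\alpha-2s}.
\end{equation}
Fix $R$ so small that this number is at most $1/4$, that $T_R\le T$, and that Lemma~\ref{l:size} gives $\|u\|_X\le1$ for every $\eps$. Put $c=\|\phi_R\|_{C^2}^{-1}$ and $\theta_0=c\phi_R$.

Given $\rho$, pick $\eps\in(0,R)$ with $\rho(2\eps)<c/2$, and let $u$ be the drift \eqref{e:drift}. By Lemma~\ref{l:transport}, Proposition~\ref{p:barrier}, and linearity,
\[
\theta(\tau,\eps e_2)-\theta(\tau,-\eps e_2)\ge c/2>\rho(2\eps).
\]
Thus $\rho$ is broken at the time $\tau<T$.
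\end{proof}

\begin{remark}[\bf A discontinuous solution]
Keep $R$ and $\theta_0=\phi_R$ fixed, and let $\eps\to0$. By dominated convergence, the drifts converge in $L^1$ to a divergence-free field in the unit ball of $X$. The solutions take values in $[0,1]$, so a subsequence converges weakly-$*$ to a distributional solution for the limiting drift. The inequalities \eqref{e:sandwich} pass to the limit almost everywhere in $(0,T_R)\times\RR^2$. Hence this solution has essential oscillation at least $1/2$ in every neighborhood of the point $(T_R,0)$.
\end{remark}

\begin{remark}[\bf Higher dimensions]
In $\RR^d$, take $\phi=\eta(x_d-1)\prod_{j<d}\eta(x_j/x_d)$. For $i<d$, define $\psi_i$ as in \eqref{e:drift}, with $(x_i,x_d)$ in place of $(x_1,x_2)$ and with the angular cutoff $\prod_{j<d}\kappa(x_j/x_d)$. Set
\[
u=\frac1{d-1}\sum_{i<d}\big(\partial_d\psi_i\,e_i-\partial_i\psi_i\,e_d\big).
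\]
The factor $1+\alpha$ in \eqref{e:signs} becomes $1+\alpha/(d-1)$, and the $L^p$ estimate requires $\alpha>-d/p$. So the proof works whenever $1-d<\alpha<1-2s$. This interval is empty only for $d=2$ and $s=1$, which is the case of Theorem~\ref{t:cont}. For $s=1$ and $d\ge3$ we get time-independent drifts in $L^p$ for each $p<d$, as in the parabolic example of Wu \cite{Wu}.
\end{remark}

\section{Classical diffusion with a time-dependent drift}\label{sec:time}

When $s=1$ we need $\alpha<-1$, and then the first sign in \eqref{e:signs} is wrong. As in \cite{SVZ}, the remedy is a drift that follows the bumps.

\begin{proof}[Proof of Theorem~\ref{t:time}]
Let $v$ be the field \eqref{e:drift} with exponent $0$ and $\eps=R=1$. It is odd, supported in $B_9(0)$, and equal to $-e_2$ on the support of $\phi$. Choose $\alpha\in(-2/p,-1)$, let $z$ and $\tau$ be as in Section~\ref{sec:barrier}, and put
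\[
u(t,x)=\chi(t)\,z(t)^\alpha\,v\big(x/z(t)\big).
\]
Here $\chi$ is smooth with values in $[0,1]$, equals $1$ on $[0,\tau]$, and vanishes for $t\ge(\tau+T_R)/2$. On the support of $\Phi$ we have $u=-z^\alpha e_2$ for $t\le\tau$, so that
\[
Da=z^\alpha a/x_2,\qquad Db=z^{\alpha-1}b .
\]
Hence $D\Phi\le0$, as before. Since $|x|\le9z(t)$ on the support of $u$ and $\alpha<0$, we have $\sup_t|u|\le C|x|^\alpha\mathbf 1_{\{|x|\le9R\}}$. The $L^p$ norm of this function is at most $CR^{\alpha+2/p}$. Finally, \eqref{e:loss} holds with $s=1$ because $\alpha<-1$. We now choose $R$, $\theta_0$, and $\eps$ as in the proof of Theorem~\ref{t:main}.
\end{proof}

\section{Continuity for classical diffusion with a time-independent drift}\label{sec:cont}

This section is independent of the others. The strategy is that of \cite{SVZ}: bound $\partial_t\theta$ by Nash's method, prove an approximate maximum principle at each fixed time, and apply Lebesgue's argument on circles \cite{Leb}. That argument was used for stationary drift-diffusion equations in \cite{SSSZ,GSV}. We treat each time slice as an elliptic equation with integrable right-hand side, and test it with a truncation of the solution, a classical device for such equations \cite{BG}. This replaces the space-time energy estimates and improves the modulus. All constants in this section are universal.

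Assume for now that $u$ is smooth, and bounded together with all its derivatives. Let $P_t$ be the solution operator of \eqref{evo}. It preserves positivity and, since $\nabla\cdot u=0$, it is a contraction on $L^1$ and on $L^\infty$. Moreover,
\begin{equation}\label{e:nash}
\|P_tg\|_{L^\infty}\le C_0t^{-1}\|g\|_{L^1}.
\end{equation}
We recall the proof from \cite{Nash}. The energy identity and Nash's inequality $\|g\|_{L^2}^2\le C\|g\|_{L^1}\|\nabla g\|_{L^2}$ show that $Y(t)=\|P_tg\|_{L^2}^2$ satisfies $Y'\le-Y^2/(C\|g\|_{L^1}^2)$. Thus $\|P_t\|_{L^1\to L^2}\le Ct^{-1/2}$. The adjoint of $P_t$ is the solution operator for $-u$, so $\|P_t\|_{L^2\to L^\infty}\le Ct^{-1/2}$ as well. Composing the two bounds gives \eqref{e:nash}.

\begin{lemma}[\bf An elliptic estimate]\label{l:elliptic}
Let $\theta\in C^2(\RR^2)\cap H^2(\RR^2)$ solve $-\Delta\theta+u\cdot\nabla\theta=f$, with $f\in L^1\cap L^\infty$. Then, for $r=|x-y|\in(0,1)$,
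\[
|\theta(x)-\theta(y)|\le C\left(\frac{\|f\|_{L^1}}{|\log r|}+r\|f\|_{L^\infty}\right).
\]
\end{lemma}

\begin{proof}
Let $B$ be a disc, $k=\max_{\partial B}\theta$, and $w=(\theta-k)_+\mathbf 1_B$. The comparison principle in $(0,\infty)\times B$ bounds the stationary function $\theta-k$ by $P_tw+t\|f\|_{L^\infty}$. By \eqref{e:nash},
\[
\max w\le C_0t^{-1}|B|\max w+t\|f\|_{L^\infty}.
\]
Taking $t=2C_0|B|$, we obtain
\begin{equation}\label{e:disc}
\max_{\overline B}\theta\le\max_{\partial B}\theta+4C_0|B|\,\|f\|_{L^\infty}.
\end{equation}
The same holds for $-\theta$.

Let $\omega=\theta(x)-\theta(y)$ and $\delta=4\pi C_0r\|f\|_{L^\infty}$. We may assume that $\omega>4\delta$. Let $h$ be the primitive, vanishing at $0$, of the indicator function of the interval $(\theta(y),\theta(x))$, and put $v=h(\theta)$. Then $v\in H^1$ and $|v|\le\omega$. Multiply the equation by $v$ and integrate. The drift term vanishes, since it is the divergence of $u\int_0^\theta h\in W^{1,1}$. Hence
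\[
\int|\nabla v|^2=\int\nabla\theta\cdot\nabla v=\int fv\le\omega\|f\|_{L^1}.
\]
On the other hand, let $r<\ell<\sqrt r$. By \eqref{e:disc}, the circle $\partial B_\ell(x)$ contains a point where $\theta\ge\theta(x)-\delta$ and a point where $\theta\le\theta(y)+\delta$. So $v$ oscillates by at least $\omega/2$ on this circle. By the Cauchy--Schwarz inequality, $\omega^2/4\le2\pi\ell\int_{\partial B_\ell(x)}|\nabla v|^2$ for almost every such $\ell$. Dividing by $2\pi\ell$ and integrating in $\ell$ gives
\[
\frac{\omega^2|\log r|}{16\pi}\le\int|\nabla v|^2\le\omega\|f\|_{L^1},
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cont}]
First let $u$ be smooth as above, and let $f_0=u\cdot\nabla\theta_0-\Delta\theta_0$. Tile the plane by unit squares $Q$ and use the Sobolev inequality $\|\nabla\theta_0\|_{L^\infty(Q)}\le C\|\theta_0\|_{W^{4,1}(Q)}$. This gives $\|f_0\|_{L^1}\le CN$. Since $\theta_0\in W^{4,1}\subset H^2$ and $u$ does not depend on time, the solution stays in $H^2$ and $\partial_t\theta=-P_tf_0$. Therefore
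\begin{equation}\label{e:dt}
\|\partial_t\theta(t,\cdot)\|_{L^1}\le CN,\qquad \|\partial_t\theta(t,\cdot)\|_{L^\infty}\le CN/t .
\end{equation}
For $t>0$ the solution is smooth, and Lemma~\ref{l:elliptic} with $f=-\partial_t\theta(t,\cdot)$ yields \eqref{e:mod}.

For general $u$, apply this to mollifications $u_n$ of $u$. They are divergence-free, have bounded derivatives of all orders, and satisfy $\|u_n\|_{L^1_{\rm loc}}\le\|u\|_{L^1_{\rm loc}}$. The solutions $\theta_n$ are bounded by $\|\theta_0\|_{L^\infty}$. By \eqref{e:mod} and \eqref{e:dt}, they are equicontinuous on compact subsets of $(0,\infty)\times\RR^2$, so a subsequence converges locally uniformly there. Since $u_n\to u$ in $L^1$ on compact sets, we may pass to the limit in
\[
\int_0^\infty\!\!\int_{\RR^2}\theta_n\,(\partial_t\zeta+u_n\cdot\nabla\zeta+\Delta\zeta)\dd x\dd t=-\int_{\RR^2}\theta_0\,\zeta(0,\cdot)\dd x
\]
for every $\zeta\in C_c^\infty(\RR^3)$. The limit is the required solution.
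\end{proof}

\section{Slightly supercritical diffusion}\label{sec:kernel}

Because Proposition~\ref{p:barrier} involves only the size of $\EL\phi_r$, the kernel need not be homogeneous or monotone.

\begin{proof}[Proof of Theorem~\ref{t:kernel}]
The kernel in \eqref{e:L} is even, and
\[
|2\phi_r(x)-\phi_r(x+y)-\phi_r(x-y)|\le C\min\{1,|y|^2/r^2\}.
\]
By polar coordinates and Fubini's theorem,
\[
\int_0^R\|\EL\phi_r\|_{L^\infty}\dd r
\le C\int_0^\infty\!\!\int_0^R\min\Big\{1,\frac{\ell^2}{r^2}\Big\}\dd r\,\frac{m(\ell)}{\ell}\dd\ell
\le C\int_0^\infty\min\{R,2\ell\}\,\frac{m(\ell)}{\ell}\dd\ell .
\]
For $R\le1$ the last integrand is at most $3m(\ell)/(1+\ell)$. So the integral tends to $0$ with $R$, by dominated convergence.

Take the drift \eqref{e:drift} with $\alpha=0$. By Lemma~\ref{l:size}, $|u|\le M$ with $M$ independent of $\eps$ and $R$. Fix $R\le1$ such that $MR\le T$ and $M\int_0^R\|\EL\phi_r\|_{L^\infty}\dd r\le1/4$. Choose $\theta_0$ and $\eps$ as in the proof of Theorem~\ref{t:main}. By Lemma~\ref{l:transport} and Proposition~\ref{p:barrier}, the solution $\theta$ with drift $u$ and diffusion $M\EL$ breaks $\rho$ at the time $\tau<R$. Then $\theta(t/M,x)$ solves \eqref{evo} with drift $u/M$ and diffusion $\EL$, and it breaks $\rho$ at the time $M\tau<T$.
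\end{proof}

\end{document}
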